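# A vanishing fraction of repulsive links synchronizes a silent small-world network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a few repulsive links can activate and synchronize a small-world network of non-identical units. We prove this for Hopf normal-form units with unequal growth rates and a common frequency. Consider a ring with any fixed density of random shortcuts, a small fraction $p_n$ of them repulsive, and coupling strength $d\ge Cp_n^{-2/3}$. Almost every initial condition converges to a collective oscillation with order parameter $1-O(p_n^{1/4})$ and amplitude of order $\sqrt d\,p_n^{1/3}$, even if every isolated unit is silent. The estimates are uniform in the network size and hold down to a bounded number of repulsive links. No network of silent units can improve on the cube-root law.

---

A population in which most units are inactive tends to fall silent under strong attractive coupling [1]. Leyva, Sendiña-Nadal, Almendral and Sanjuán [2] found that repulsive links can reverse this. They simulated $N=800$ Hodgkin–Huxley neurons near a Hopf bifurcation, about 90% of them silent, on a ring with random shortcuts. Coherent firing appeared when some shortcuts were repulsive. It was strongest for a repulsive fraction $p_n\approx0.3$ and a shortcut probability that they identified with $\ln N/N$ and with the giant component of the shortcuts.

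Related effects have since been studied for excitable nodes [3], van der Pol oscillators [4] and aging networks [5], mainly by simulation and mean-field theory. Tessone, Zanette and Toral [6] obtained global firing of excitable rotators from repulsive links, but found that it disappears with growing size when the links are fully random. Negative links can also improve the linear stability of synchrony [7].

Rigorous global results treat repulsion as a disturbance. The strongest one known to us for random signs is McRae's [8]. It shows that identical Kuramoto oscillators on a signed Erdős–Rényi graph synchronize from almost every initial condition above a sharp threshold, at which the mean degree is at least of order $\ln N$. We know of no such theorem in which sparse random repulsion creates the collective state, or in which a signed network of bounded mean degree is covered.

In this Letter we prove one, for the network ensemble and coupling normalization of Ref. [2], and we determine how much repulsion is needed. The units are normal forms rather than Hodgkin–Huxley neurons:

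$$\dot z_j=\big[f_j(|z_j|^2)+i\omega_j\big]z_j+\frac d{k_j}\sum_{l\sim j}\eta_{jl}(z_l-z_j),\qquad z_j\in\mathbb C.\tag1$$

Here $k_j$ is the degree of node $j$, and $\eta_{jl}=\eta_{lj}$ equals $+1$ on attractive links and $-1$ on repulsive ones. We assume that each $f_j$ is real analytic near $[0,\infty)$, with

$$|f_j(s)+s|\le1,\qquad f_j'(s)\ge-2\qquad(s\ge0).\tag2$$

This includes Stuart–Landau units, $f_j=\mu_j-s$ with arbitrary $|\mu_j|\le1$. It also includes units with a subcritical Hopf bifurcation, such as $f_j=\mu_j-s+4s/(1+8s)$ with $-1\le\mu_j\le\frac12$.

Activity and coherence are measured by

$$Z=\frac1N\sum_jz_j,\qquad \Delta=\frac1{N|Z|^2}\sum_j|z_j-Z|^2 .$$

Since $1-\cos\arg(z_j/Z)\le2|z_j-Z|^2/|Z|^2$, the Kuramoto order parameter of the phases is at least $1-2\Delta$.

*Arbitrary coupling.—* We begin with a limit on what any wiring can achieve with silent units.

**Theorem 1.** *Take any network without isolated nodes in which a fraction $\theta$ of the links is repulsive. If $f_j(s)\le-s$ for all $j$, then for any frequencies and any $d>0$ every solution satisfies*

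$$\limsup_{t\to\infty}\frac{\sum_jk_j|z_j|}{\sum_jk_j}\le\sqrt{2d}\;\theta^{1/3}.$$

*Proof.* The upper right derivative of $|z_j|$ is at most

$$-|z_j|^3+\frac d{k_j}\sum_{l\sim j}\big(|z_l|-\eta_{jl}|z_j|\big).$$

At a node of largest amplitude this gives $\limsup_t\max_j|z_j|\le\sqrt{2d}$. Now average with weights $k_j$. The attractive terms cancel, and by Jensen's inequality the mean amplitude $\mathcal A$ obeys $\dot{\mathcal A}\le-\mathcal A^3+2d\theta\max_j|z_j|$. The claim follows. ∎

Thus every attractive network of such units comes to rest, and a mean amplitude of order one requires $\theta$ of order at least $d^{-3/2}$.

*Random long-range coupling.—* Start from a ring of $N$ nodes with attractive nearest-neighbor links. Join every other pair independently with probability $p=c/N$, and make each of these shortcuts repulsive independently with probability $p_n$.

**Theorem 2.** *For every $c>0$ and $\delta\in(0,1)$ there are positive constants $C,p_*,N_*$ with the following property. Let $N\ge N_*$ and $C/N\le p_n\le p_*$. With probability at least $1-\delta$, the network is such that, for all $d\ge Cp_n^{-2/3}$, all units satisfying (2) with a common frequency $\omega$, and Lebesgue-almost every initial condition, $e^{-i\omega t}z(t)$ converges and its limit satisfies*

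$$C^{-1}\sqrt d\,p_n^{1/3}\le|Z|\le C\sqrt d\,p_n^{1/3},\qquad\Delta\le Cp_n^{1/4}.\tag3$$

Random placement therefore attains the bound of Theorem 1 up to a constant. At strong coupling, a repulsive fraction of order $d^{-3/2}$ is both necessary and sufficient for silent units to oscillate collectively with amplitude of order one. Any $c>0$ is allowed, including $c<1$, where the shortcuts alone have no giant component.

The attractive small world stays almost silent even when some units are active, as in Ref. [2].

**Proposition 3.** *Let $p_n=0$, $0<\mu_*\le1$, and $N$ be large. With probability at least $1-\delta$ the following holds. If $f_j(s)\le\mu_j-s$ with $|\mu_j|\le1$ and $\sum_jk_j\mu_j\le-\mu_*\sum_jk_j$, then for $d\ge C$ every solution has $\limsup_t|Z|\le Cd^{-12}$. Here $C=C(c,\delta,\mu_*)$.*

Unequal frequencies can be included, at the price of uniformity in $N$.

**Corollary 4.** *Fix a network from the event of Theorem 2, units satisfying (2), and arbitrary frequencies $\omega_j$. For all sufficiently large $d$ there is a nonempty open forward-invariant set on which (3) holds with $2C$ in place of $C$.*

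The proof of Theorem 2 rests on the following picture. A repulsive link with one end in a stretch of ring free of shortcuts destabilizes the rest state, in line with the effective-resistance criterion of Ref. [9]. The stretch absorbs the signal injected at that end, while part of the signal injected at the other end escapes. Such a link is a net source for the rest of the network. In a stable state these sources cannot cancel, and the population responds with the cube-root law of a forced Hopf oscillator [10]. The use of second-order optimality to control all stable states comes from Refs. [8,11].

*Structure of the attractive network.—* Put

$$\tau=p_n^{1/3},\qquad\lambda=\tau^2,\qquad\varepsilon=1/d .$$

Below, $C$ and $\kappa$ are positive constants that depend only on $c,\delta$ and may change from line to line. We take $\tau$ small, $N$ and $p_nN$ large, and $\varepsilon\le\lambda$. Ten exceptional events will be discarded, each of probability at most $\delta/10$.

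Let $L_\pm$ be the positive semidefinite Laplacians of the attractive and repulsive links, and $k_j^\pm$ the corresponding degrees. Let $K$ and $K_+$ be the diagonal matrices of $k_j$ and $k_j^+$. Write

$$\|x\|^2=\sum_jk_j^+|x_j|^2,\qquad\mathcal D(x)=x^*L_+x,\qquad\mathcal V=\sum_jk_j^+,$$

and let $\langle x\rangle$ be the mean with weights $k_j^+$. Let $L_+\phi_i=\nu_iK_+\phi_i$, with $0=\nu_1<\nu_2\le\dots\le2$ and real eigenvectors $\phi_i$ orthonormal for $\|\cdot\|$.

**Lemma 5.** *Let $0\le p_n\le\frac12$. Outside two exceptional events, $\mathcal V\le CN$, $\sum_{i\ge2}\nu_i^{-4}\le CN$, and for all $x\in\mathbb C^N$ and $T\ge1$,*

$$\|x-\langle x\rangle\|^2\le C_0T\,\mathcal D(x)+C_0T^{-12}\Big(N\sum_jk_j^+|x_j|^4\Big)^{1/2},\tag4$$

*where $C_0=C_0(c,\delta)$.*

*Proof.* We use Theorem 2 of Krivelevich, Reichman and Samotij [12]. If each pair is added to a connected $N$-node graph with probability $c'/N$, then with probability tending to one every set $\Omega$ with $|\Omega|\le N/2$ has edge boundary

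$$|\partial\Omega|\ge\kappa(c')\,|\Omega|/\ln(eN/|\Omega|).$$

By monotonicity this applies to the attractive network with $c'=c/2$. Markov's inequality also gives $\sum_j(k_j^+)^{100}\le CN$, and hence $\mathcal V\le CN$.

Let $\operatorname{vol}\Omega=\sum_{j\in\Omega}k_j^+\le\mathcal V/2$ and $s=\min(|\Omega|,N-|\Omega|)/N$. Hölder's inequality gives $\operatorname{vol}\Omega\le CNs^{99/100}$, while $|\partial\Omega|\ge\kappa Ns^{101/100}$. Since $2/99<1/48$,

$$|\partial\Omega|\ge\kappa T^{-1/2}\operatorname{vol}\Omega\quad\text{whenever}\quad T^{-24}N\le\operatorname{vol}\Omega\le\mathcal V/2 .$$

Suppose $x\ge0$ has support of volume at most $\mathcal V/2$. Let $t\ge0$ be the least level with $\operatorname{vol}\{x>t\}\le T^{-24}N$, and put $u=\min(x,t)$. Integrating over the level sets of $u$, as in Cheeger's inequality, gives

$$\kappa T^{-1/2}\|u\|^2\le\sum_{\text{attractive }\{j,l\}}|u_j^2-u_l^2|\le\sqrt{2\mathcal D(x)}\,\|u\| .$$

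By Cauchy–Schwarz, the set $\{x>t\}$ contributes at most $T^{-12}(N\sum k_j^+x_j^4)^{1/2}$ to $\|x\|^2$.

For real $x$ with weighted median $x_0$, apply these two bounds to $(x-x_0)_\pm$ and use $x_0^4\mathcal V/2\le\sum k_j^+x_j^4$. Treating real and imaginary parts separately proves (4).

Finally, let $n$ be the number of $i\ge2$ with $\nu_i\le t$, and let $x$ be the sum of these $\phi_i$ with independent random signs. Then $\langle x\rangle=0$, $\|x\|^2=n$ and $\mathcal D(x)\le tn$. Since $\sum_i\phi_i(j)^2=1/k_j^+\le1$, we have $\mathbb E\sum k_j^+x_j^4\le3n$. For $t\le1/(2C_0)$, taking $T=1/(2C_0t)$ in (4) yields $n\le CNt^{24}$. This implies the eigenvalue bound. ∎

From now on we condition on the attractive network. Define

$$G=(L_++\lambda K_+)^{-1},\qquad\Gamma(j,l)=\Big(G(j,l)-\frac1{\lambda\mathcal V}\Big)_+,\qquad n_j=\sum_lk_l^+\Gamma(j,l)^2 .$$

The matrix $G$ is symmetric with nonnegative entries, and $GK_+\mathbf 1=\mathbf 1/\lambda$. The eigenvector expansion of $G$ gives $n_j\le\sum_{i\ge2}\phi_i(j)^2\nu_i^{-2}$. Cauchy–Schwarz and Lemma 5 then give

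$$\sum_l\Gamma(j,l)\le\sum_lG(j,l)\le\frac1\lambda,\qquad\sum_jk_j^+(n_j+n_j^2)\le CN.\tag5$$

*Structure of the repulsive links.—* Each pair not already linked is repulsive independently, with a probability $p'\in[cp_n/N,\,2cp_n/N]$. Let $R$ be the number of repulsive links. For such a link $\alpha=\{a,b\}$ put $g_\alpha(j)=\Gamma(j,a)+\Gamma(j,b)$, and define

$$F_j=\tau+\sum_\alpha g_\alpha(j),\qquad P_j=\tau F_j+\sum_{\alpha<\alpha'}g_\alpha(j)g_{\alpha'}(j),$$

$$F^\alpha=F-g_\alpha,\qquad\xi_\alpha=F^\alpha_a+F^\alpha_b .$$

By (5),

$$m_1:=\mathbb E\sum_\alpha g_\alpha(j)\le C\tau,\qquad m_2:=\mathbb E\sum_\alpha g_\alpha(j)^2\le Cp_nn_j .$$

In the square of the double sum in $P_j$, each link appears at most twice in any term. The expectation of that square is therefore at most $C(m_1^4+m_1^2m_2+m_2^2)$. With $\Phi_j=\tau^2+p_nn_j$ we obtain

$$\mathbb EF_j\le C\tau,\qquad\mathbb EF_j^2\le C\Phi_j,\qquad\mathbb EP_j^2\le C\Phi_j^2.\tag6$$

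Moreover, $F^\alpha\le F$ is built from the other pairs, so it is independent of whether $\alpha$ is present. By (5), (6) and Markov's inequality, outside four exceptional events,

$$R\le CN\tau^3,\qquad\|F\|^2\le CN\tau^2,\qquad\|P\|^2\le CN\tau^4,\qquad\sum_\alpha(\xi_\alpha+\xi_\alpha^2)\le CN\tau^4.\tag7$$

For an integer $\ell\ge4$, let $I_a$ be the ring arc $[a-\ell,a+\ell]$. Let $\mathcal B$ be the set of nodes $a$ such that no attractive shortcut meets $I_a$. An ordered pair $(a,b)$ is a *candidate* if it is a repulsive link, $a\in\mathcal B$ and $b\notin I_a$. It is *good* if, in addition, no other repulsive link meets $I_a$ and

$$Y_b:=F_b+\sum_jG(b,j)k_j^+\min(1,F_j^2)\le Y_*.$$

**Lemma 6.** *There is a $Y_*=Y_*(c,\delta)$, independent of $\ell$, with the following property. For each $\ell$ there is a $\kappa_\ell>0$ such that, if $\tau$ is small and $N,p_nN$ are large in terms of $\ell$, at least $\kappa_\ell N\tau^3$ links are good outside four exceptional events.*

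*Proof.* A node lies in $\mathcal B$ with probability at least $e^{-2c(2\ell+1)}$. Changing one pair changes $|\mathcal B|$ by at most $4\ell+2$, so the Efron–Stein inequality bounds its variance by $O_\ell(N)$. We may therefore assume $|\mathcal B|\ge\frac12e^{-2c(2\ell+1)}N$.

Given the attractive network, the number of candidates has mean $m=p'|\mathcal B|(N-2\ell-1)$ and variance at most $2m$. Since $m$ is large, we may assume there are at least $3m/4$ candidates. The expected number whose arc meets another repulsive link is at most $C\ell p_nm$. For small $p_n$ we may assume there are at most $m/4$ of these.

Given that $\alpha=\{a,b\}$ is present,

$$\min(1,F_j^2)\le3(F_j^\alpha)^2+3\Gamma(j,a)^2+3\min\big(1,\Gamma(j,b)^2\big).$$

Insert these three terms into $Y_b$, take expectations, and sum over $b$.

- By (5) and (6), the first contributes at most $C\lambda^{-1}\sum_jk_j^+\Phi_j\le CN$.
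- The second contributes at most $3n_a/\lambda$.
- For the third, use $G\le\Gamma+1/(\lambda\mathcal V)$, $\min(1,\Gamma^2)\le\Gamma$ and $\lambda\mathcal V\ge1$. Its contribution is at most $6\sum_bn_b\le CN$.

The remaining term $F_b$ contributes at most $\sum_b[C\tau+\Gamma(b,a)+\sqrt{n_b}]\le CN$.

Summing over $a\in\mathcal B$ gives at most $CN(|\mathcal B|+1/\lambda)$. This is at most $2CN|\mathcal B|$ for large $N$, because $1/\lambda\le N^{2/3}$. The expected number of candidates with $Y_b>Y_*$ is thus at most $Cm/Y_*$, with $C$ independent of $\ell$.

Choose $Y_*$ so that there are at most $m/4$ of these outside an exceptional event. At least $m/4$ ordered pairs, and so at least $m/8$ links, are then good. ∎

*Stable states.—* The rest of the argument is deterministic. Set $y=e^{-i\omega t}z/\sqrt d$, rescale time by $d$, and put $v_j(s)=-f_j(ds)/d$. By (2), $|v_j(s)-s|\le\varepsilon$ and $v_j'\le2$. Equation (1) becomes

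$$\dot y=-K^{-1}\nabla E,\qquad E=\frac12y^*(L_+-L_-)y+\frac12\sum_jk_j\int_0^{|y_j|^2}v_j(s)\,ds .$$

The function $E$ is analytic and coercive, so every trajectory converges to an equilibrium by Łojasiewicz's theorem [13].

Near an equilibrium whose Hessian has a negative direction, all trajectories that remain nearby lie on a center-stable manifold of positive codimension [14]. Countably many such neighborhoods cover these equilibria, and preimages of null sets under the flow are null. Almost every trajectory therefore converges to an equilibrium with positive semidefinite Hessian. We call such an equilibrium *stable*, and it suffices to prove (3) for each of them.

Fix a stable $y$. Write $v_j=v_j(|y_j|^2)$, $V=\operatorname{diag}(k_jv_j)$ and $S=L_+-L_-+V$. Then $Sy=0$, and since $v_j'\le2$,

$$Q(u):=u^*Su+4\sum_jk_j\big(\operatorname{Re}\,\overline{y_j}u_j\big)^2\ge0\qquad(u\in\mathbb C^N).\tag8$$

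At a node of largest nonzero amplitude, $Sy=0$ gives $v_j\le2$. Hence $|y_j|\le2$ and $v_j\le3$ at every node.

Define

$$U=\operatorname{diag}\big(k_j\max(v_j,\lambda)\big),\qquad W=U-V\ge0,\qquad M=L_++U,\qquad h=\lambda M^{-1}K\mathbf 1 .$$

Since $U\ge\lambda K$, the maximum principle gives $0\le M^{-1}\le G$ entrywise and $0\le h\le1$. The equilibrium equation reads $My=L_-y+Wy$. Wherever $W_j\ne0$ we have $W_j\le2\lambda k_j$ and $|y_j|^2\le2\lambda$. Therefore $|M^{-1}Wy|\le3\tau$ at every node.

For a set $A$ of repulsive links with Laplacian $L_A$, split $y$ into

$$y_A=M^{-1}L_Ay,\qquad y_B=y-y_A=M^{-1}(L_--L_A+W)y .$$

Using $|y_a-y_b|\le4$ and $R/(\lambda\mathcal V)\le C\tau$, we get the nodewise bounds

$$|y_A|\le C\Big(\tau+\sum_{\alpha\in A}g_\alpha\Big),\qquad|y_B|\le C\Big(\tau+\sum_{\alpha\notin A}g_\alpha\Big).\tag9$$

In particular $|y|,|y_A|\le CF$ and $|y_A||y_B|\le CP$. At either end of a repulsive link $\alpha$, we have $|y_B|\le C\xi_\alpha$ if $\alpha\in A$, and $|y_A|\le C\xi_\alpha$ otherwise.

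The source strength of $\alpha=\{a,b\}$ is $q_\alpha=(h_a-h_b)(y_a-y_b)$. The next lemma expresses the absence of cancellation, since it bounds the sum of the moduli.

**Lemma 7.** *With $H=\sum_jk_j(|y_j|^2+\varepsilon)$, every stable state satisfies*

$$\sum_\alpha|q_\alpha|\le C\tau^2\sqrt{NH}.$$

*Proof.* Fix $A$. We test (8) with $iy_A$, which rotates the part of the state generated by $A$. Since $S=M-W-L_-$ and $L_--L_A$ is positive semidefinite,

$$y_A^*Sy_A\le y_A^*L_Ay-y_A^*L_Ay_A=\operatorname{Re}\,y_A^*L_Ay_B .$$

Put $w_\alpha=y_B(a)-y_B(b)$. The right side equals

$$\sum_{\alpha\in A}\operatorname{Re}\big[\overline{(y_a-y_b-w_\alpha)}\,w_\alpha\big]\le4\sum_{\alpha\in A}|w_\alpha|\le C\sum_\alpha\xi_\alpha .$$

The remaining term of $Q(iy_A)$ is $4\sum k_jJ_j^2$, where

$$J=|\operatorname{Im}\,\overline y\,y_A|=|\operatorname{Im}\,\overline{y_B}\,y_A|=|\operatorname{Im}\,\overline y\,y_B| .$$

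Thus $J\le CP$ everywhere, and $J\le C\xi_\alpha$ at the ends of $\alpha$. Splitting $k_j=k_j^++k_j^-$ and using (7),

$$\sum_jk_jJ_j^2\le CN\tau^4,\qquad Q(iy_A)\le CN\tau^4.\tag{10}$$

For $|\zeta|=1$ we also have $Q(\zeta\mathbf 1)\le5H$, because $S\mathbf 1=V\mathbf 1$. The real bilinear form of $Q$ satisfies

$$Q(\zeta\mathbf 1,iy_A)=\operatorname{Re}\Big(i\overline\zeta\sum_jV_jy_A(j)\Big)+4\sum_jk_j\operatorname{Re}(\overline{y_j}\zeta)\operatorname{Re}\big(i\overline{y_j}y_A(j)\big).$$

As $Q\ge0$, Cauchy–Schwarz bounds the left side in modulus by $C\tau^2\sqrt{NH}$. By (10), the last sum obeys the same bound. Optimizing over $\zeta$ gives

$$\Big|\sum_jV_jy_A(j)\Big|\le C\tau^2\sqrt{NH}.\tag{11}$$

Next, $\sum_jU_jy_A(j)=\mathbf 1^TMy_A=\mathbf 1^TL_Ay=0$ and $\lambda k_j=U_j-V_j+k_j\min(v_j,\lambda)$. Hence

$$\sum_{\alpha\in A}q_\alpha=h^TL_Ay=\lambda\sum_jk_jy_A(j)=-\sum_jV_jy_A(j)+\sum_jk_j\min(v_j,\lambda)\,y_A(j).$$

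At the ends of any repulsive link $\alpha$ we have $|y_A|\le2+C\xi_\alpha$. Together with $|y_A|\le CF$ and (7), this gives $\sum k_j|y_A(j)|^2\le CN\tau^2$. Also $\min(v_j,\lambda)^2\le\lambda(|y_j|^2+\varepsilon)$. By Cauchy–Schwarz, the last sum above is at most $C\tau^2\sqrt{NH}$ in modulus.

With (11), it follows that $|\sum_{\alpha\in A}q_\alpha|\le C\tau^2\sqrt{NH}$ for every $A$. Apply this to the four sets on which $\operatorname{Re}q_\alpha$ or $\operatorname{Im}q_\alpha$ is positive or negative. ∎

**Lemma 8.** *One can choose $\ell=\ell(c,\delta)$ so that, for small $\tau$, every good link has $|q_\alpha|\ge\kappa$ in every stable state.*

*Proof.* Let $(a,b)$ be good. On $I_a$ all degrees equal 2, except that $k_a=3$.

We first show that the neighborhood of $a$ is active. Take $x_j=(1-|j-a|/3)_+$, so that $x^TL_+x=\frac23$, $x^TL_-x=1$ and $\sum k_jx_j^2<6$. By (8),

$$0\le\tfrac12\big[Q(x)+Q(ix)\big]\le-\tfrac13+6\max_{|j-a|\le2}\big(3|y_j|^2+\varepsilon\big).$$

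For $\varepsilon\le1/200$, some node $j_0$ with $|j_0-a|\le2$ therefore has $|y_{j_0}|\ge\frac18$ and $U_{j_0}\ge V_{j_0}\ge\frac1{50}$.

Now take $\psi_j=(1-|j-a|/\ell)_+$. Then $\psi_{j_0}\ge\frac12$ and $\sum k_j\psi_j\le3\ell$. For any vector $u$,

$$\psi^TL_+u=(2u_a-u_{a+\ell}-u_{a-\ell})/\ell .$$

The equation $Sy=0$ and the triangle inequality give Kato's inequality, $(L_+|y|)_j+V_j|y_j|\le|(L_-y)_j|$. Summing it against $\psi$ and using $v_j\ge-\lambda$,

$$|y_a-y_b|\ge\frac1{800}-\frac4\ell-6\lambda\ell.\tag{12}$$

Similarly, summing $Mh=\lambda K\mathbf 1$ against $\psi$ gives $h_{j_0}\le100(2/\ell+3\lambda\ell)$. On $I_a$ we have $U_j\le9$, so $Mh\ge0$ implies $h_{j\pm1}\le11h_j$. Consequently

$$h_a\le12100\,(2/\ell+3\lambda\ell).\tag{13}$$

It remains to bound $h_b$ from below, independently of $\ell$. Let $X=G(U-\lambda K_+)\mathbf 1\ge0$. Convexity gives $(L_+e^{-X})_j\le-e^{-X_j}(L_+X)_j$, so

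$$(Me^{-X})_j\le\lambda k_j^+(1+X_j)e^{-X_j}\le\lambda k_j .$$

Since $M^{-1}$ has nonnegative entries, $h\ge e^{-X}$. By (9) and $|y|\le2$,

$$U_j\le Ck_j^+\min(1,F_j^2)+3k_j^-,$$

and also $\sum_jG(b,j)k_j^-\le CF_b$. Thus $X_b\le CY_b$, and $h_b\ge e^{-CY_*}$ with $C$ and $Y_*$ independent of $\ell$.

Choose $\ell$ large and then $\tau$ small, so that (12) gives $|y_a-y_b|\ge10^{-3}$ and (13) gives $h_a\le\frac12e^{-CY_*}$. The claim follows. ∎

*Proof of Theorem 2.* Fix $\ell$ as in Lemma 8. Lemmas 6–8 give $\kappa N\tau^3\le C\tau^2\sqrt{NH}$, that is, $H\ge\kappa N\tau^2$. On the other hand,

$$H\le\|y\|^2+8R+CN\varepsilon .$$

For small $\tau$ and $d\ge C\tau^{-2}$ with $C$ large, the last two terms can be absorbed. Together with $|y|\le CF$ and (7), this gives

$$\kappa N\tau^2\le\|y\|^2\le CN\tau^2.\tag{14}$$

Since $y^*Sy=0$ and $-v_j|y_j|^2\le\varepsilon^2/4$,

$$\mathcal D(y)\le16R+CN\varepsilon^2\le CN\tau^3 .$$

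Apply (4) with $T=\tau^{-1/4}$ and $|y_j|\le2$ to obtain

$$\|y-\langle y\rangle\|^2\le CN\tau^{11/4}.\tag{15}$$

For small $\tau$ this is negligible against (14), so $\kappa\tau\le|\langle y\rangle|\le C\tau$. By (15), the unweighted mean of $y$ differs from $\langle y\rangle$ by at most $C\tau^{11/8}$, and the unweighted variance is at most $C\tau^{11/4}$. Hence $\kappa\tau\le|Z|/\sqrt d\le C\tau$ and $\Delta\le C\tau^{3/4}=Cp_n^{1/4}$. ∎

*Proof of Proposition 3.* Here $k_j=k_j^+$, and (1) gives

$$\frac12\frac{\mathrm d}{\mathrm dt}\|z\|^2\le\sum_jk_j\mu_j|z_j|^2-\sum_jk_j|z_j|^4-d\,\mathcal D(z).$$

Expanding $z$ around its mean bounds the first sum by $-\frac{\mu_*}2\|z\|^2+\frac4{\mu_*}\|z-\langle z\rangle\|^2$. By (4) with $T=\mu_*d/(4C_0)$ and Young's inequality,

$$\frac4{\mu_*}\|z-\langle z\rangle\|^2\le d\,\mathcal D(z)+\sum_jk_j|z_j|^4+CNd^{-24}.$$

Therefore $\limsup_t\|z\|^2\le CNd^{-24}$, which proves the claim. ∎

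*Proof of Corollary 4.* Let $E_0$ be the energy with $v_j(s)=s$. With $y=z/\sqrt d$ and rescaled time, (1) reads $\dot y=-K^{-1}\nabla E_0+O(1/d)$ on bounded sets.

The global minimizers of $E_0$ form a compact set of stable states, so they satisfy (3). By continuity, (3) holds with $2C$ on $\{E_0\le e_0\}$ for all $e_0$ slightly above the minimum. By Sard's theorem we may choose $e_0$ to be a regular value. For large $d$ the function $E_0$ then strictly decreases along the flow at every point of the compact set $\{E_0=e_0\}$. Hence $\{E_0<e_0\}$ is forward invariant. ∎

To conclude, the activation and synchronization observed in Ref. [2] can be proved for heterogeneous Hopf units, from almost every initial condition and uniformly in the network size. In this class of models, neither a mean degree of order $\ln N$ nor a giant component of shortcuts is needed. The required repulsive fraction vanishes as $d^{-3/2}$, and no other wiring improves this order.

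The theorem assumes amplitude-independent frequencies and coupling through the full complex variable, and its constants are far from optimal. It does not cover the Hodgkin–Huxley equations or the parameter values simulated in Ref. [2]. A version for unequal frequencies that is uniform in $N$ remains open.

---

[1] H. Daido and K. Nakanishi, Phys. Rev. Lett. **93**, 104101 (2004).

[2] I. Leyva, I. Sendiña-Nadal, J. A. Almendral and M. A. F. Sanjuán, Phys. Rev. E **74**, 056112 (2006); arXiv:cond-mat/0605115.

[3] D. B. Larremore *et al.*, *Inhibition causes ceaseless dynamics in networks of excitable nodes*, arXiv:1307.7658.

[4] T. Vaz Martins and R. Toral, Prog. Theor. Phys. **126**, 353 (2011).

[5] S. Majhi *et al.*, *Dynamical robustness of network of oscillators*, arXiv:2407.02260.

[6] C. J. Tessone, D. H. Zanette and R. Toral, Eur. Phys. J. B **62**, 319 (2008).

[7] T. Nishikawa and A. E. Motter, Proc. Natl. Acad. Sci. USA **107**, 10342 (2010).

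[8] A. D. McRae, *Benign landscapes for synchronization on spheres via normalized Laplacian matrices*, arXiv:2503.18801.

[9] D. Zelazo and M. Bürger, *On the definiteness of the weighted Laplacian and its connection to effective resistance*, arXiv:1408.2187.

[10] V. M. Eguíluz, M. Ospeck, Y. Choe, A. J. Hudspeth and M. O. Magnasco, Phys. Rev. Lett. **84**, 5232 (2000).

[11] A. S. Bandeira, N. Boumal and V. Voroninski, Proc. COLT (2016); S. Ling, R. Xu and A. S. Bandeira, arXiv:1809.11083.

[12] M. Krivelevich, D. Reichman and W. Samotij, *Smoothed analysis on connected graphs*, arXiv:1307.4884.

[13] P.-A. Absil, R. Mahony and B. Andrews, SIAM J. Optim. **16**, 531 (2005).

[14] M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987), Theorem III.7.
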